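\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{{\mathbf{k}}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\sym}{{\operatorname{sym}}}

\title{Schmidt rank and derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schmidt and Kazhdan--Lampert--Polishchuk that bounds the Schmidt
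rank of a $d$-linear form by the codimension of its kernel variety. The proof consists in applying the product rule
to derivations of one function field. It works over every field, treats collections of forms at the same time, and
gives the constant $2^{d-2}$. We also sharpen the corresponding bounds for homogeneous polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Fix an arbitrary field $\k$, an integer $d\ge 2$, and spaces $V_j=\k^{n_j}$, $j=1,\ldots,d$.
We study polylinear forms
$$P:V_1\times\ldots\times V_d\to\k,$$
regarded as polynomials in $d$ groups of variables.

\begin{definition}
The {\it Schmidt rank} (or {\it partition rank}) $\rk^S(P)$ is the least $r$ for which
$P=\sum_{i=1}^r A_iB_i$, where for each $i$ the factors $A_i$ and $B_i$ are polylinear forms over $\k$ in two complementary
nonempty sets of arguments. A zero form, in any number of arguments, has rank $0$.
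The rank $\rk^S(\ov{P})$ of a collection $\ov{P}=(P_1,\ldots,P_s)$ is the least value of
$\rk^S(\sum_i\la_iP_i)$ for $\la\in\k^s\setminus\{0\}$.
\end{definition}

Let $Z_{\ov{P}}\subset V_2\times\ldots\times V_d$ be the variety of all $(v_2,\ldots,v_d)$ for which the $s$ linear forms
$P_i(\cdot,v_2,\ldots,v_d)$ on $V_1$ are linearly dependent. Write $g(\ov{P})$ for its codimension, and $g'(\ov{P})$ for the codimension
of the Zariski closure of $Z_{\ov{P}}(\k)$. These two numbers agree when $\k$ is algebraically closed.
For a single form, $Z_P$ is given by the condition $P(\cdot,v_2,\ldots,v_d)=0$, and $g(P)$ is the {\it geometric rank} of \cite{KMZ}.

Extending an argument of Schmidt \cite{Schmidt}, Kazhdan, Lampert and Polishchuk proved in \cite[Thm.\ 1.2]{KLP} that
\begin{equation}\label{KLP-eq}
\rk^S(P)\le C_d\cdot g'(P), \qquad \rk^S(\ov{P})\le C_d\cdot(g(\ov{P})+s-1),
\end{equation}
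the first over any field and the second over an algebraically closed field. Here
$C_d=\max(2+\theta_{d-2},2^{d-2}-1)$, where $\theta_n$ counts the nonempty sequences of disjoint nonempty subsets of $\{1,\ldots,n\}$ whose union
is a proper subset. Our purpose is to give a simple proof of this theorem, in the following stronger form.

\begin{theorem}\label{main-thm}
Over any field $\k$, every collection $\ov{P}=(P_1,\ldots,P_s)$ of $d$-linear forms satisfies
$$\rk^S(\ov{P})\le 2^{d-2}\cdot (g'(\ov{P})+s-1).$$
In particular, $\rk^S(P)\le 2^{d-2}\cdot g'(P)$ for a single form $P$.
\end{theorem}

Counting only sequences of length one gives $\theta_n\ge 2^n-2$. Hence $2^{d-2}\le C_d$, and both inequalities \eqref{KLP-eq} follow.
For $d=3,4,5$ our constants are $2,4,8$, while $C_d=2,4,14$.

The proof of \eqref{KLP-eq} in \cite[Sec.\ 2]{KLP} uses a determinantal construction of sections of a kernel bundle, local equations
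at a smooth point, and an induction on two families of mixed higher derivatives. The appendix of \cite{KLP} has a much shorter proof, again by
Taylor expansion of local equations at a smooth point. Its constant is $2^{d-1}-1$, so it does not recover \eqref{KLP-eq} for $d\le 5$.
The constant $2^{d-1}-1$ was also obtained by Cohen and Moshkovitz \cite{CM2} over algebraically closed fields.
Our proof needs no smooth points, local equations, higher derivatives or formulas for kernels. Besides linear algebra and the product rule, it uses
one textbook fact: the derivations of a function field form a space of dimension at least the transcendence degree.

The underlying mechanism is known. For $d=3$ it is the tangent space argument of \cite{AKZ} and \cite{CM1}.
For general $d$, Cohen and Moshkovitz \cite{CM2} differentiate a rational family of decompositions along a variety and pay separately for the normal directions.
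Moshkovitz and Zhu \cite{MZ1} carry this out one argument at a time, with powers of $2$ as weights, using their notion of local rank and
recursively constructed rational formulas. In \cite{MZ2} they obtain the constant $2^{d-2}$, over infinite fields, with $g'(P)$ replaced by the generic rank of
the matrix $P(\cdot,\cdot,v_3,\ldots,v_d)$. What we add is that the whole induction can be run over a single function field, by filtering its space of derivations.
The codimensions that are paid then form a telescoping sum, and nothing has to be constructed or chosen generically along the way.

Over a finite field $Z_{\ov{P}}(\k)$ is finite, so Theorem \ref{main-thm}, like \eqref{KLP-eq}, is trivial there. The appropriate
statement in that case involves the analytic rank and was recently proved by Chen and Ye \cite{CY2}. For the comparison of $\rk^S(P)$, $g'(P)$ and $g(P)$ over infinite
perfect fields, see \cite{CY1}.

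\medskip

We also treat the two companion theorems of \cite{KLP} on homogeneous polynomials. For a form $f$ of degree $d$ on $V=\k^n$, let $\rk^S(f)$ be the least number of
products of two forms of positive degree whose sum is $f$. For a collection $\ov{f}=(f_1,\ldots,f_s)$ of forms of degree $d$, take the minimum over nontrivial linear combinations.
Let $H_f(x)(u,v)=\sum_{i,j}\partial_i\partial_jf(x)u_iv_j$ be the Hessian, and put
$$Z^{\sym}_f=\{(v,x) \mid H_f(x)(\cdot,v)=0\}\subset V\times V, \qquad \Sing(f)=\{x\mid f(x)=0,\ df_x=0\}\subset V.$$
Denote by $g'_{\sym}(f)$ and $c_\k(f)$ the codimensions of the closures of the sets of $\k$-points of these two varieties.
For a collection, $g_{\sym}(\ov{f})$ is the codimension of the locus of $(v,x)$ where the linear forms $H_{f_i}(x)(\cdot,v)$ are dependent, and $c'(\ov{f})$ is the codimension of
the locus of $x$ where the differentials $(df_i)_x$ are dependent.

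\begin{theorem}\label{sym-thm}
(i) If $d\ge 3$ and $d(d-1)\ne 0$ in $\k$, then
$$\rk^S(f)\le (d-2)\cdot g'_{\sym}(f).$$

\noindent
(ii) Over any field,
$$\rk^S(f)\le \lfloor d/2\rfloor\cdot c_\k(f).$$

\noindent
(iii) Let $\k$ be algebraically closed. Under the hypotheses of (i) we have
$\rk^S(\ov{f})\le (d-2)(g_{\sym}(\ov{f})+s-1)$. If $d\neq 0$ in $\k$, we have
$\rk^S(\ov{f})\le \lfloor d/2\rfloor(c'(\ov{f})+s-1)$.
\end{theorem}

In \cite[Thm.\ 1.3]{KLP} the constant is $2^{d-3}$ in place of $d-2$. In \cite[Thm.\ 1.4]{KLP} it is $d-1$ in place of $\lfloor d/2\rfloor$,
and $d\ne 0$ in $\k$ is required for a single form as well. Theorem \ref{sym-thm} is proved in Section \ref{sym-sec}, independently of Theorem \ref{main-thm}.
There we do follow the Taylor expansion method of the already short proof of \cite[Thm.\ 1.4]{KLP}, and the gain comes from applying it to the square of an ideal.

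\section{Schmidt rank of polylinear forms}

\subsection{Differentiating a decomposition}

Let $K$ be a field. We write $\rk^S_K$ for the Schmidt rank computed over $K$.
A derivation $\de$ of $K$ acts on vectors over $K$ coordinatewise, and on polynomials over $K$ coefficientwise.
The latter action satisfies the product rule and takes polylinear forms to polylinear forms in the same arguments.

\begin{lemma}\label{key-lem}
Let $Q$ be a polylinear form on $K^{n_1}\times\ldots\times K^{n_j}$, where $j\ge 2$, let $\xi\in K^{n_j}$, and put $Q'=Q(\cdot,\ldots,\cdot,\xi)$.
If $j=2$, assume that $Q'=0$. Let $D$ be a $K$-vector space of derivations of $K$ that kill the coefficients of $Q$, and let $c$ be the codimension of
the subspace $D\xi=\{\de\xi\mid\de\in D\}$ in $K^{n_j}$. Then
$$\rk^S_K(Q)\le 2\rk^S_K(Q')+c.$$
\end{lemma}

\begin{proof}
Write $x$ for the first $j-1$ groups of variables, and take a shortest decomposition
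$Q(x,\xi)=\sum_{i=1}^r A_iB_i$. Applying $\de\in D$ to it, we get
$$Q(x,\de\xi)=\sum_{i=1}^r\bigl((\de A_i)B_i+A_i(\de B_i)\bigr).$$
Choose a linear section of the map $D\to D\xi$, and a basis $e_1,\ldots,e_c$ of a complement to $D\xi$. Then every $v\in K^{n_j}$ can be written as
$v=\de_v\xi+\sum_{a=1}^c\ell_a(v)e_a$, where $\de_v\in D$ and $\ell_a(v)\in K$ depend $K$-linearly on $v$. Therefore
$$Q(x,v)=\sum_{i=1}^r\bigl((\de_vA_i)B_i+A_i(\de_vB_i)\bigr)+\sum_{a=1}^c\ell_a(v)\,Q(x,e_a).$$
Here $\de_vA_i$ is polylinear in $v$ and the arguments of $A_i$, and likewise for $\de_vB_i$. So this is a decomposition of $Q$ with $2r+c$ terms.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}} \hfill

We use the following standard fact, valid in every characteristic: if $K/\k$ is a finitely generated field extension, then the $K$-vector space
$\Der_\k(K)$ of $\k$-linear derivations of $K$ is finite dimensional, and
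\begin{equation}\label{der-eq}
\dim_K\Der_\k(K)\ge\trdeg_\k K
\end{equation}
(see \cite[Thm.\ II.8.6A]{H}, where this is stated for the dual space $\Omega_{K/\k}$).

\medskip

\noindent
{\bf Step 1. The generic point.}
Let $Z$ be an irreducible component of maximal dimension of the closure of $Z_{\ov{P}}(\k)$, with its reduced structure.
Its $\k$-points are dense, and $\dim Z=n_2+\ldots+n_d-g'(\ov{P})$. Put $K=\k(Z)$, and let $\xi_j\in K^{n_j}$, for $2\le j\le d$, be the vector of
coordinate functions of $V_j$ restricted to $Z$.

Since $Z\subset Z_{\ov{P}}$, the linear forms $P_i(\cdot,\xi_2,\ldots,\xi_d)$ are dependent over $K$. After renumbering the $P_i$, we obtain a form
$$Q=P_1+\la_2P_2+\ldots+\la_sP_s, \quad \la_i\in K, \qquad\text{with}\quad Q(\cdot,\xi_2,\ldots,\xi_d)=0.$$
(For $s=1$ this is just $Q=P_1$.)

\medskip

\noindent
{\bf Step 2. Dimension count.}
For $1\le j\le d$, let $D_j\subset\Der_\k(K)$ be the subspace of derivations that kill $\la_2,\ldots,\la_s$ and $\xi_{j+1},\ldots,\xi_d$.
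Then $D_1=0$, because the coordinates of $\xi_2,\ldots,\xi_d$ generate $K$ over $\k$. Also, $\dim D_d\ge\dim Z-(s-1)$ by \eqref{der-eq}.
For $j\ge 2$, the map $D_j\to K^{n_j}$, $\de\mapsto\de\xi_j$, has kernel $D_{j-1}$, so its image has codimension
$c_j=n_j-\dim D_j+\dim D_{j-1}$. Summing over $j$, we get
\begin{equation}\label{count-eq}
c_2+\ldots+c_d=n_2+\ldots+n_d-\dim D_d\le g'(\ov{P})+s-1.
\end{equation}

\medskip

\noindent
{\bf Step 3. Freeing the arguments one at a time.}
Consider the $j$-linear forms
$$Q_j=Q(\cdot,\ldots,\cdot,\xi_{j+1},\ldots,\xi_d), \qquad 1\le j\le d.$$
Thus $Q_1=0$, $Q_d=Q$, and $Q_{j-1}=Q_j(\cdot,\ldots,\cdot,\xi_j)$. By its definition, $D_j$ kills the coefficients of $Q_j$. Lemma \ref{key-lem} gives
$\rk^S_K(Q_j)\le 2\rk^S_K(Q_{j-1})+c_j$ for $j=2,\ldots,d$. Hence, by \eqref{count-eq},
$$\rk^S_K(Q)\le\sum_{j=2}^d2^{d-j}c_j\le 2^{d-2}\cdot(g'(\ov{P})+s-1).$$

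\medskip

\noindent
{\bf Step 4. Specialization.}
Fix a shortest decomposition of $Q$ over $K$. The $\la_i$ and the coefficients of the factors are finitely many rational functions on $Z$. Since $\k$-points are dense in $Z$, they are all regular at
some $z\in Z(\k)$. Evaluating at $z$ gives a decomposition over $\k$, with at most as many terms, of the nontrivial linear combination
$P_1+\la_2(z)P_2+\ldots+\la_s(z)P_s$. \qed

\begin{remark}
The argument uses only a lower bound on $\dim D_d$, and the coefficient field stays equal to $K$ until the last step.
This is why no separability hypothesis is needed for the projections of $Z$ to $V_j\times\ldots\times V_d$, and why imperfect fields require no special care.
\end{remark}

\section{Symmetric case}\label{sym-sec}

\subsection{Taylor expansions}

Let $R=\k[[x_1,\ldots,x_n]]$, with maximal ideal $\mm$. We write $h^{(p)}$ for the component of degree $p$ of $h\in R$.

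\begin{lemma}\label{taylor-lem}
Let $a_1,\ldots,a_r,b_1,\ldots,b_t\in\mm$, and let $h\in(a_1,\ldots,a_r)^2+\mm^2\cdot(b_1,\ldots,b_t)$. Then
$$\rk^S(h^{(d)})\le\lfloor d/2\rfloor\, r+(d-2)\,t.$$
\end{lemma}

\begin{proof}
The form $h^{(d)}$ is a sum of terms of two kinds. The first kind are multiples of $a_i^{(p)}a_j^{(q)}$ with $p,q\ge 1$ and $p+q\le d$, so that $\min(p,q)\le d/2$.
The second kind are multiples of $b_i^{(p)}$ with $1\le p\le d-2$. Thus $h^{(d)}$ lies in the ideal generated by the $a_i^{(p)}$ with $1\le p\le d/2$ and the $b_i^{(p)}$ with $1\le p\le d-2$.
All these generators have degrees between $1$ and $d-1$.
\end{proof}

We also need some standard local algebra. Let $Y\subset V$ be an integral closed subvariety of codimension $c$ in which $\k$-points are dense.
The regular locus of $Y$ is open and nonempty, so every nonempty open subset of $Y$ contains a regular $\k$-point $x_0$.
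In $\OO=\OO_{V,x_0}$, the ideal $I$ of $Y$ is generated by part of a regular system of parameters \cite[Prop.\ 2.2.4]{BH}. That is,
\begin{equation}\label{local-eq}
I=(g_1,\ldots,g_c), \quad\text{with $dg_1,\ldots,dg_c$ linearly independent at $x_0$.}
\end{equation}
Taylor expansion $h\mapsto h(x_0+x)$ is a ring homomorphism $\OO\to R$ that takes $I$ into $\mm$.

\subsection{Proof of Theorem \ref{sym-thm}} \hfill

(i) Let $Z$ be a component of codimension $g'_{\sym}(f)$ of the closure of $Z^{\sym}_f(\k)$, with generic point $(\eta,\xi)$.
Let $Y\subset V$ be the closure of the second projection of $Z$. Then $\k$-points are dense in $Y$, and $\k(Y)=\k(\xi)$.
Let $c$ be the codimension of $Y$, and let $r$ be the rank of $H_f(\xi)$. The vector $\eta$ satisfies $r$ independent linear equations over $\k(Y)$, so
$\dim Z\le(n-c)+(n-r)$. In other words, $r+c\le g'_{\sym}(f)$.

Since $d(d-1)$ is even, the characteristic is not $2$. So we can diagonalize:
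$H_f(\xi)(v,v)=\sum_{j=1}^r\alpha_jm_j(v)^2$, with scalars $\alpha_j$ and linear forms $m_j$ over $\k(Y)$.
Choose a $\k$-point $x_0\in Y$ as in \eqref{local-eq} at which the $\alpha_j$ and the coefficients of the $m_j$ are regular, and lift these functions to $\OO$.
Writing $y$ for the variable point of $V$, we get an identity in $\OO[v_1,\ldots,v_n]$,
$$H_f(y)(v,v)=\sum_{j=1}^r\alpha_j(y)\,m_j(y,v)^2+\sum_{a=1}^cq_a(y,v)\,g_a(y),$$
where the $q_a$ are quadratic forms in $v$. Substitute $y=x_0+x$ and $v=x$. Then $m_j$ and $g_a$ go to $\mm$, and $q_a$ goes to $\mm^2$.
The degree $d$ component of the left-hand side is $H_f(x)(x,x)=d(d-1)f(x)$. As $\lfloor d/2\rfloor\le d-2$, Lemma \ref{taylor-lem} gives
$$\rk^S(f)\le\lfloor d/2\rfloor\, r+(d-2)\,c\le(d-2)\cdot g'_{\sym}(f).$$

\medskip

(ii) Let $Y$ be a component of codimension $c=c_\k(f)$ of the closure of the set of $\k$-points of $\Sing(f)$, and choose $x_0$ as in \eqref{local-eq}.
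We first check that $f\in I^2$, which is a simple case of the Zariski--Nagata theorem.
Since $f\in I$, we can write $f=\sum_a e_ag_a$ with $e_a\in\OO$. Since $\partial_if\in I$, we get $\sum_ae_a\partial_ig_a\in I$ for every $i$.
The matrix $(\partial_ig_a)$ has a $c\times c$ minor that is invertible in $\OO$, so all the $e_a$ lie in $I$, as required.
The degree $d$ component of $f(x_0+x)$ is $f(x)$, so Lemma \ref{taylor-lem} with $r=c$ and $t=0$ gives the assertion.

\medskip

(iii) This reduction is the one used in \cite{KLP}. Put $f_\la=\sum_i\la_if_i$. The locus defining $g_{\sym}(\ov{f})$ is the projection to $V\times V$ of the closed set
$$\{(\la,z)\mid z\in Z^{\sym}_{f_\la}\}\subset\P^{s-1}\times(V\times V).$$
By the theorem on the dimension of fibers, the fiber of this set over some $\la\in\P^{s-1}(\k)$ has codimension at most $g_{\sym}(\ov{f})+s-1$ in $V\times V$.
Now apply (i) to $f_\la$. The second inequality follows from (ii) in the same way, using the set $\{(\la,x)\mid (df_\la)_x=0\}$. When $d\neq 0$ in $\k$, its fiber over $\la$ is
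$\Sing(f_\la)$ by Euler's formula. \qed

\begin{thebibliography}{KMZ}

\bibitem[AKZ]{AKZ} K.~Adiprasito, D.~Kazhdan, T.~Ziegler, {\it On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem[BH]{BH} W.~Bruns, J.~Herzog, {\it Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[CY1]{CY1} Q.~Chen, K.~Ye, {\it Geometry of multilinear varieties over infinite fields and its applications}, arXiv:2605.04859.

\bibitem[CY2]{CY2} Q.~Chen, K.~Ye, {\it Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem[CM1]{CM1} A.~Cohen, G.~Moshkovitz, {\it Structure vs.\ randomness for bilinear maps}, arXiv:2102.04657.

\bibitem[CM2]{CM2} A.~Cohen, G.~Moshkovitz, {\it Partition and analytic rank are equivalent over large fields}, Duke Math.\ J.\ 172 (2023); arXiv:2102.10509.

\bibitem[H]{H} R.~Hartshorne, {\it Algebraic geometry}, Springer, 1977.

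\bibitem[KLP]{KLP} D.~Kazhdan, A.~Lampert, A.~Polishchuk, {\it Schmidt rank and singularities}, Ukrainian Math.\ J.\ 75 (2024), 1420--1442; arXiv:2104.10198.

\bibitem[KMZ]{KMZ} S.~Kopparty, G.~Moshkovitz, J.~Zuiddam, {\it Geometric rank of tensors and subrank of matrix multiplication}, 35th Computational Complexity Conference (CCC 2020), 35:1--35:21.

\bibitem[MZ1]{MZ1} G.~Moshkovitz, D.~G.~Zhu, {\it Quasi-linear relation between partition and analytic rank}, arXiv:2211.05780.

\bibitem[MZ2]{MZ2} G.~Moshkovitz, D.~G.~Zhu, {\it Schur complements for tensors and multilinear commutative rank}, arXiv:2603.11038.

\bibitem[S]{Schmidt} W.~M.~Schmidt, {\it The density of integer points on homogeneous varieties}, Acta Math.\ 154 (1985), 243--296.

\end{thebibliography}

\end{document}
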